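\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[Norm attainment and approximate identities]{Norm attaining functionals
and real positive approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Ozawa extended Read's theorem on approximate identities to Banach
algebras which are $M$-ideals in their unitization, and proved two weak*
density results for such algebras. We obtain all three assertions from one
norm formula, which comes from the equality case of the triangle inequality
for a norm attaining functional. Only the definition of an $M$-ideal is used.
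\end{abstract}

\maketitle

\section{Introduction}

A complex Banach algebra $A$ is {\em approximately unital} if it has a
contractive approximate identity (cai), and {\em $M$-approximately unital} if
in addition it is an $M$-ideal in its multiplier unitization $A^1$. Settling a
conjecture from \cite{BHN}, Read \cite{Read} showed that an approximately
unital operator algebra has a cai $(e_t)$ with $\|1-2e_t\|\le 1$. Blecher and
Ozawa \cite[Theorem 5.2]{BO} proved this for every $M$-approximately unital
Banach algebra. Their theorem also says that the set
$\FF_A=\{a\in A:\|1-a\|\le 1\}$, and the cone $\rr_A$ of real positive
elements, are weak* dense in their counterparts in $A^{**}$. Our purpose is to
give a simpler proof of their whole theorem, which is Theorem \ref{main} below.

The difficulty is to achieve $\|1-a\|\le 1$ exactly, and not merely
$\|1-a\|\le 1+\epsilon$. The proof in \cite{BO}, which is the shortest we
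know, first builds a net of approximate solutions out of convex combinations
of tails of another net. It then corrects each term by the strong
proximinality of $M$-ideals, for which it refers to the proof of
\cite[Proposition II.1.1]{HWW}. The assertion on cai's uses the identification
of the $M$-projection with an Arens multiplication. The assertion on $\rr_A$
needs either a resolvent estimate or a study of the quasi-state space
(\cite[Proposition 3.5]{BO}, or \cite[Propositions 2.11 and 6.2]{BO}).
Blecher's earlier short proof of Read's theorem \cite{Bnpi} also depends on the
proximinality of $M$-ideals, together with a containing $C^*$-algebra and
$n$th roots.

We need none of these tools. The dual of $A^1$ is the $\ell^1$-sum of $A^*$ and
the line through the trivial character $\chi$. So if $\chi+\varphi$ attains its
norm at $x$, where $\varphi\in A^*$, then both summands attain their norms at
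$x$. In particular $\chi(x)=1$, which says that $1-x$ lies exactly in $\FF_A$.
Since norm attaining functionals are dense in the dual of any Banach space,
this produces enough elements of $\FF_A$ to determine its support function.
That is done in Section 2. In Section 3 we read off the theorem by separation.

As a statement about Banach spaces, our norm formula (Lemma \ref{key}) is not
new. It follows from strong proximinality, which for hyperplanes was analyzed
by Godefroy and Indumathi \cite{GI}. It also follows from the description of
the spear vectors of a dual space in \cite[Chapter 2]{KMMP}, which goes back to
Godefroy and Indumathi and to Acosta, Becerra Guerrero and
Rodr\'{\i}guez-Palacios. The Bishop--Phelps theorem is a familiar tool in that
area. Our contribution is the direct derivation of the formula, and its use as
the common source of all three parts of the theorem. Lemma \ref{cai} and the
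closing convexity argument are standard (compare \cite[Lemmas 2.1 and 2.2]{BO}
and \cite{Bnpi}), but we prove them too.

We turn to notation. Write $\Ball(X)$ for the closed unit ball of a Banach
space $X$. Functionals on $X$ are also regarded as functionals on $X^{**}$, and
the bidual of a closed subspace $J$ is identified with $J^{\perp\perp}$. Such a
$J$ is an {\em $M$-ideal} if there is a projection $P$ of $X^{**}$ onto
$J^{**}$ with
\[
\|\xi\|=\max\{\|P\xi\|,\|\xi-P\xi\|\},\qquad \xi\in X^{**}.
\]
For approximately unital $A$, the algebra $A^1$ is $A+\Cdb I\subset B(A)$,
where $A$ acts on itself by left multiplication. Thus $A^1=A$ if $A$ is unital.
Otherwise $\chi(a+\lambda 1)=\lambda$ defines a character on $A^1$, necessarily
of norm $1$. A {\em state} on $A^1$ or $(A^1)^{**}$ is a functional $\rho$ with
$\|\rho\|=\rho(1)=1$. We set
\begin{align*}
\FF_{A^{**}}&=\{\eta\in A^{**}:\|1-\eta\|_{(A^1)^{**}}\le 1\},\\
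\rr_A&=\{a\in A:\re\rho(a)\ge 0\text{ for all states $\rho$ on }A^1\},\\
\rr_{A^{**}}&=\{\eta\in A^{**}:\re\rho(\eta)\ge 0
   \text{ for all states $\rho$ on }(A^1)^{**}\}.
\end{align*}
It is immediate that $\FF_A$ is convex, that
$0\in\FF_A\subset\FF_{A^{**}}$, and that
$\Rdb^+\FF_A\subset\rr_A\subset\rr_{A^{**}}$.

Besides the Hahn--Banach theorem we use one textbook fact \cite{BP}. We include
its classical proof, so that the reader can see the entire cost of the
argument.

\begin{lemma}[Bishop--Phelps]\label{bp}
If $X$ is a Banach space, $f\in X^*$ and $\epsilon>0$, then there are
$g\in X^*$ and $x\in\Ball(X)$ with $\|g-f\|\le\epsilon$ and $g(x)=\|g\|$.
\end{lemma}

\begin{proof}
Taking real parts, we may assume that the scalars are real. For $x\in\Ball(X)$
let $T(x)=\{y\in\Ball(X):f(y-x)\ge\epsilon\|y-x\|\}$. This closed set contains
$x$, and it contains $T(y)$ whenever it contains $y$. Starting from $x_0=0$,
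choose $x_{n+1}\in T(x_n)$ with $f(x_{n+1})>\sup f(T(x_n))-2^{-n}$. Then
$\epsilon\|y-x_{n+1}\|<2^{-n}$ for $y\in T(x_{n+1})$. So the $T(x_n)$ decrease
to a single point $x$, and $T(x)=\{x\}$. Hence $f(c)\le\epsilon\|c\|$ on the
convex cone $C=\Rdb^+(\Ball(X)-x)$, so that
$p(z)=\inf_{c\in C}(\epsilon\|z-c\|-f(c))$ is finite and sublinear. A linear
functional $k\le p$ satisfies $\|k\|\le\epsilon$, and $f+k\le 0$ on $C$. Take
$g=f+k$.
\end{proof}

\section{Unitization and a norm formula}

In this section $A$ is $M$-approximately unital. If $A$ is unital, put $e=1$.
If not, let $P$ be the projection of $(A^1)^{**}$ onto $A^{**}$ in the
definition of an $M$-ideal, and put $e=P1$. Since $A^{**}$ has codimension one,
$1-e$ spans the kernel of $P$. Also $1=\chi(1-e)\le\|1-e\|\le\|1\|=1$. Therefore
\begin{equation}\label{max}
\|\eta+\lambda(1-e)\|=\max\{\|\eta\|,|\lambda|\},
\qquad \eta\in A^{**},\ \lambda\in\Cdb .
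\end{equation}
{\em We always extend $\varphi\in A^*$ to $A^1$ by setting
$\varphi(1)=\varphi(e)$.} Every functional on $A^1$ is then uniquely of the form
$\varphi+\lambda\chi$. Since $\varphi$ annihilates $1-e$ and $\chi$ annihilates
$A^{**}$, equation \eqref{max} gives
\begin{equation}\label{sum}
\|\varphi+\lambda\chi\|_{(A^1)^*}=\|\varphi\|_{A^*}+|\lambda|,
\qquad \varphi\in A^*,\ \lambda\in\Cdb .
\end{equation}
In particular, extending $\varphi$ does not change its norm.

\begin{lemma}\label{key}
For every $\varphi\in A^*$ we have
\[
\|\varphi\|=\sup\{\re\varphi(1-a):a\in\FF_A\}.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear, and so is the unital case. If $A$ is nonunital,
Lemma \ref{bp} gives norm attaining functionals
$\varphi_n+\lambda_n\chi\to\varphi+\chi$. By \eqref{sum},
$\varphi_n\to\varphi$ and $\lambda_n\to 1$, so after dividing by $\lambda_n$ we
may assume that $\lambda_n=1$. Choose $x_n\in\Ball(A^1)$ with
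\[
\varphi_n(x_n)+\chi(x_n)=\|\varphi_n+\chi\|=\|\varphi_n\|+1 .
\]
This forces $\chi(x_n)=1$ and $\varphi_n(x_n)=\|\varphi_n\|$. Thus
$a_n=1-x_n\in\FF_A$, and $\varphi(1-a_n)=\varphi(x_n)\to\|\varphi\|$.
\end{proof}

\begin{lemma}\label{cai}
Every cai $(u_t)$ for $A$ converges weak* to $e$.
\end{lemma}

\begin{proof}
We may assume that $A$ is nonunital. Let $\varphi\in A^*$, and let $\lambda$ be
the limit of a subnet of the bounded net $(\varphi(u_t)-\varphi(e))$. The
functionals $x\mapsto\varphi(u_tx)$ on $A^1$ have norm at most $\|\varphi\|$,
and along this subnet they converge pointwise to $\varphi+\lambda\chi$. So
$\lambda=0$ by \eqref{sum}.
\end{proof}

\section{Density and cai's in $M$-approximately unital algebras}

\begin{theorem}[Blecher--Ozawa]\label{main}
If $A$ is an $M$-approximately unital Banach algebra, then:
\begin{itemize}
\item[(1)] $\FF_A$ is weak* dense in $\FF_{A^{**}}$.
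\item[(2)] $\rr_A$ is weak* dense in $\rr_{A^{**}}$.
\item[(3)] $A$ has a cai in $\frac12\FF_A$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) \ Let $\eta\in\FF_{A^{**}}$. By Lemma \ref{key},
\[
\re\varphi(1-\eta)\le\|\varphi\|=\sup_{a\in\FF_A}\re\varphi(1-a),
\qquad\varphi\in A^* .
\]
So no $\varphi\in A^*$ strictly separates $\eta$ from the convex set $\FF_A$,
and hence $\eta$ is in its weak* closure.

(2) \ Suppose that $\varphi\in A^*$ and $\re\varphi\ge 0$ on $\FF_A$. By Lemma
\ref{key}, $\|\varphi\|\le\re\varphi(1)$. Thus $\varphi$ is a nonnegative
multiple of a state on $(A^1)^{**}$, and so $\re\varphi\ge 0$ on
$\rr_{A^{**}}$. By separation again, the convex cone
$\Rdb^+\FF_A\subset\rr_A$ is weak* dense in $\rr_{A^{**}}$.

(3) \ We may assume that $A$ is nonunital. Since $\|e\|\le 1$, equation
\eqref{max} gives $\|1-2e\|=\|-e+(1-e)\|=1$. So by (1) there is a net $(v_s)$ in
$\frac12\FF_A$ with weak* limit $e$. Let $(u_t)$ be any cai. For $b\in A$ and
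$\varphi\in A^*$, Lemma \ref{cai} applied to the functional
$a\mapsto\varphi(ab)$ gives
\[
\lim_s\varphi(v_sb)=\lim_t\varphi(u_tb)=\varphi(b).
\]
Thus $v_sb\to b$ weakly, and likewise $bv_s\to b$ weakly. Given
$b_1,\dots,b_n\in A$, the convex set
\[
\{(vb_k-b_k,\ bv_k')_{k=1}^n : v\in\tfrac12\FF_A\}\subset A^{2n},
\qquad\text{where } bv_k' \text{ denotes } b_kv-b_k,
\]
therefore has $0$ in its weak closure, and hence in its norm closure. So for
each finite set $E\subset A$ and $\epsilon>0$ there is
$v_{E,\epsilon}\in\frac12\FF_A$ with
$\|v_{E,\epsilon}b-b\|+\|bv_{E,\epsilon}-b\|<\epsilon$ for all $b\in E$. As
$\frac12\FF_A\subset\Ball(A)$, the net $(v_{E,\epsilon})$ is a cai.
\end{proof}

{\bf Remarks.} 1) \ Approximately unital operator algebras are
$M$-approximately unital \cite{ER}, because the identity of $A^{**}$ is then a
central orthogonal projection in $(A^1)^{**}$. So (3) contains Read's theorem.

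\smallskip

2) \ If $A^{**}$ has an identity then this is $e$, the weak* limit of a cai,
and one may prefer to define $\rr_{A^{**}}$ by the states of $A^{**}$ itself.
The proof of (2) covers this convention too. Indeed such a state $\rho$ extends
to the state $\rho\circ P$ of $(A^1)^{**}$, so that still
$\rr_A\subset\rr_{A^{**}}$. And the functional $\varphi$ in that proof
satisfies $\varphi(e)=\|\varphi\|$, so it is a nonnegative multiple of a state
of $A^{**}$.

\smallskip

3) \ The proof of (2) also shows that a functional whose real part is
nonnegative on $\rr_A$ is a nonnegative multiple of a state. That is, $A$ is
{\em scaled}, which is \cite[Proposition 6.2]{BO}.

\smallskip

4) \ The condition $\|1-2e\|\le 1$ alone would not give (3), so the step from
approximate to exact solutions has real content. Give the convergent sequences,
with pointwise product, the algebra norm
$\|x\|=\|x\|_\infty+\sum_{k\ge 1}2^{-k}|x_{k+1}-x_k|$. Let $A$ be the ideal of
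null sequences, and let $u_n$ be the indicator function of $\{1,\dots,n\}$. Then
$(u_n/\|u_n\|)$ is a cai for $A$. Since $\|xu_n\|\to\|x\|$ for every convergent
$x$, the given norm is that of $A^1$. We have $\|1-2u_n\|=1+2^{1-n}$, so the
weak* limit $e$ of $(u_n)$ satisfies $\|1-2e\|\le 1$. However, if $a\in\FF_A$
then $a$ must be constant, since $\|1-a\|_\infty\ge 1$. Thus $\FF_A=\{0\}$.

\begin{thebibliography}{9}

\bibitem{BP} E. Bishop and R. R. Phelps, {\em A proof that every Banach space
is subreflexive}, Bull. Amer. Math. Soc. {\bf 67} (1961), 97--98.

\bibitem{Bnpi} D. P. Blecher, {\em Noncommutative peak interpolation
revisited}, Bull. London Math. Soc. {\bf 45} (2013), 1100--1106;
arXiv:1211.5010.

\bibitem{BHN} D. P. Blecher, D. M. Hay, and M. Neal, {\em Hereditary
subalgebras of operator algebras}, J. Operator Theory {\bf 59} (2008),
333--357.

\bibitem{BO} D. P. Blecher and N. Ozawa, {\em Real positivity and approximate
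identities in Banach algebras}, Pacific J. Math. {\bf 277} (2015), 1--59;
arXiv:1405.5551.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, {\em On non-self-adjoint operator
algebras}, Proc. Amer. Math. Soc. {\bf 110} (1990), 915--922.

\bibitem{GI} G. Godefroy and V. Indumathi, {\em Strong proximinality and
polyhedral spaces}, Rev. Mat. Complut. {\bf 14} (2001), 105--125.

\bibitem{HWW} P. Harmand, D. Werner, and W. Werner, {\em $M$-ideals in Banach
spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{KMMP} V. Kadets, M. Mart\'{\i}n, J. Mer\'{\i}, and A. P\'erez,
{\em Spear operators between Banach spaces}, Lecture Notes in Math. 2205,
Springer, 2018; arXiv:1701.02977.

\bibitem{Read} C. J. Read, {\em On the quest for positivity in operator
algebras}, J. Math. Anal. Appl. {\bf 381} (2011), 202--214.

\end{thebibliography}

\end{document}
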